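# Semiinfinite flags: Intersection Cohomology stalks by counting maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Feigin, Finkelberg, Kuznetsov and Mirković proved that the IC stalks of semiinfinite Schubert varieties are given by the generic Kazhdan–Lusztig polynomials [FFKM, Theorem 6.9]. This note gives a short proof of both parts of that theorem, restated below as Theorem 2.5.

The original proof first finds the *simple* stalks, those of the full space of quasimaps. That step uses Mirković–Vilonen cycles, equivariant localization, Hodge modules, and Lusztig's theorem on the affine Grassmannian. The closure order is then determined with stable maps. Finally, a convolution action of the affine Hecke algebra is constructed, and the Decomposition Theorem and a formula of Kato are applied. We need none of these.

**1.2.** We count points on an affine cone and apply Poincaré duality, as Kazhdan and Lusztig did for ordinary Schubert varieties [KL2] (see also [P]). There are two obstacles. Quasimaps degenerate at arbitrary points of the curve, which creates strata not indexed by alcoves. Also, the numbers of honest maps with Schubert conditions at $0$ and $\infty$ are not Lusztig's periodic $\mathcal R$-polynomials.

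These obstacles cancel each other. In section 3 we show that the numbers of maps become the $\mathcal R$-polynomials after multiplication by one explicit series $\zeta$. In section 4 we show that the extra strata contribute an Euler product over $\mathbb A^1-0$. In section 5 duality forces this product to be $\zeta$. In particular, the count explains the relation [L1, 11.1(iv)], for which the authors of [FFKM] had sought a geometric proof.

**1.3.** Lusztig suggested intersecting with opposite Iwahori orbits in [L2, §11]. According to [FFKM] he had an unpublished proof of the theorem, which may overlap with ours. The simple stalks were later recomputed in [BFGM], [G] and [ADR], each time through sheaves on the affine Grassmannian. The closest earlier calculation is [BFK], where the Gindikin–Karpelevich formula is deduced from the simple stalks. In 5.4 we go in the opposite direction.

Several tools are borrowed. Lemma 3.2 adapts the classical count of Richardson varieties [KL1, Appendix]. Counting maps by Euler products goes back to Eisenstein series [H]. Regluing at an auxiliary point is a standard device, cf. [ABBGM]. Factorization is due to Drinfeld and [FM], and we include its proof.

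We do not treat the other topics of [FFKM], namely Hodge structures and the construction of $U(\mathfrak n^L_+)$ and of the $\mathfrak g^L$-action.

## 2. Alcoves and Schubert strata

**2.1.** Let $\mathbf G$ be a split, simply connected, almost simple group, with opposite Borel subgroups $\mathbf B=\mathbf{HN}$ and $\mathbf B_-=\mathbf{HN}_-$. Let $\mathcal W_f$ be its Weyl group, with longest element $w_0$. The flag variety $\mathbf X=\mathbf G/\mathbf B$ has cells $\mathbf X_w=\mathbf Nw$ and $\mathbf X^w=\mathbf N_-w$.

The simple coroots form a basis $I$ of the coroot lattice $Y$. For $\alpha=\sum a_ii$ put $|\alpha|=\sum a_i$, and write $\beta\le\alpha$ if $\alpha-\beta\in\mathbb N[I]$. Let $V_i$ be the fundamental Weyl modules, with highest weight vectors $\xi_i$.

**2.2.** Let $A_0^-$ be the antidominant alcove at the origin. We write $(w,\alpha)$ for the alcove $w^{-1}A_0^-+\alpha$. Alcoves carry Lusztig's generic order $\le$ and the distance
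$$d(B,A)=2|\alpha-\beta|+l(w)-l(y),\qquad B=(y,\beta),\quad A=(w,\alpha).$$
If $\theta_0$ is the highest root, the wall crossings are
$$s_i(w,\alpha)=(s_iw,\alpha),\qquad s_0(w,\alpha)=(s_{\theta_0}w,\ \alpha-w^{-1}\check\theta_0).$$
Let $a_{s_i}$ be the $i$-th simple root, and let $a_{s_0}=-\theta_0$. Then $sA>A$ if and only if $w^{-1}a_s>0$, and in that case $d(A,sA)=1$. All these structures are invariant under translation by $Y$.

**2.3.** We recall the definition of the generic polynomials [L1], [S, §§4, 6]. The completed periodic module has the alcoves as a topological basis over $\mathbb Z[v^{\pm1}]$. Its bar involution is skew-linear over the affine Hecke algebra and fixes the sums $\sum_u v^{l(w_0)-l(u)}(u,\eta)$. The element $\sum_B(-1)^{d(A,B)}\bar q_{B,A}B$ is the unique self-dual element of $A+\sum_{B<A}v^{-1}\mathbb Z[v^{-1}]B$.

Define $P_{B,A},\mathcal R_{B,C}\in\mathbb Z[q]$ by
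$$P_{B,A}(v^2)=v^{d(B,A)}\bar q_{B,A},\qquad \overline C=\sum_B(-v)^{d(B,C)}\mathcal R_{B,C}(v^{-2})\,B .$$
Both matrices are unitriangular for $\le$, and $\deg P_{B,A}<d(B,A)/2$ for $B<A$. Self-duality reads
$$q^{d(B,A)}P_{B,A}(q^{-1})=\sum_C\mathcal R_{B,C}(q)P_{C,A}(q).\tag{1}$$
Skew-linearity says that, whenever $sB>B$ and $sC>C$,
$$\mathcal R_{sB,sC}=\mathcal R_{B,C},\qquad \mathcal R_{B,sC}=(q-1)\mathcal R_{B,C}+q\,\mathcal R_{sB,C}.\tag{2}$$
Invariance of the sums above gives
$$\sum_{u\in\mathcal W_f}(-q)^{l(w_0)-l(u)}\,\mathcal R_{(w_0,\beta),(u,\eta)}=\delta_{\beta,\eta}.\tag{3}$$
For (2) and (3) see [L1, 11.1] or [NW, §2.3].

**2.4.** A *quasimap* of degree $\alpha=\sum a_ii$ is a collection of nonzero polynomials $\phi_i\in V_i[z]$ with $\deg\phi_i\le a_i$, each taken up to a scalar, satisfying the Plücker relations. Over a field this amounts to a map $f:\mathbb P^1\to\mathbf X$ and an $\mathbb N[I]$-valued divisor, the *defect*, whose degrees add up to $\alpha$. The quasimap has *position* $u$ if $f(0)\in\mathbf X_u$.

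Quasimaps form a projective variety $\mathcal Q^\alpha$. Those with no defect at $\infty$ and with $f(\infty)=w_0$ form $\mathcal Z^\alpha$.

The locus in $\mathcal Q^\alpha$ without defect is smooth of pure dimension $2|\alpha|+\dim\mathbf X$, by Riemann–Roch and the vanishing of $H^1(f^*T\mathbf X)$. Evaluation at $0$ fibers it $\mathbf G$-equivariantly over $\mathbf X$. So its part of position $w$ is smooth of pure dimension $2|\alpha|+l(w)$.

More generally, let $\mathfrak D^\alpha$, $\alpha\in Y$, be the algebraic stack classifying:

- a $\mathbf G$-torsor $\mathcal T$ on $\mathbb P^1$;
- a flag in its fiber at $0$;
- invertible subsheaves of degrees $-a_i$ in the bundles $V_i^{\mathcal T}$, satisfying the Plücker relations.

Over a field the subsheaves amount to a $\mathbf B$-reduction of $\mathcal T$ and a defect. Position is now measured against the chosen flag. Adding a formal trivialization of $\mathcal T$ at $\infty$ gives the scheme $\mathsf Q^\alpha$ of [FFKM]. Sheaves on it are defined through quotients by congruence subgroups, and these quotients are smooth over $\mathfrak D^\alpha$.

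The maps from $\mathcal Q^\alpha$ and $\mathcal Z^\alpha$ to $\mathfrak D^\alpha$ are smooth as well. Indeed, $\mathbf B\backslash\mathcal Q^\alpha$ is the open substack where $\mathcal T$ is trivial, and $\mathbf N\times\mathcal Z^\alpha$ is open in $\mathcal Q^\alpha$.

On each of these spaces, take the constant sheaf on the locus with no defect and position $w$. Let $IC_w$ be its intermediate extension, **normalized to lie in degree $0$ on that locus**. All these complexes are pulled back from $\mathfrak D^\alpha$.

**2.5. Theorem.** *Let $A=(w,\alpha)$ and $B=(y,\beta)$, with $\beta\le\alpha$. Let $\phi$ be a complex point of $\mathcal Q^\gamma$, $\mathcal Z^\gamma$ or $\mathsf Q^\gamma$, for any $\gamma$, with position $y$ and defect $(\alpha-\beta)\cdot0$. Then the stalk of $IC_w$ at $\phi$ vanishes in odd degrees, and*
$$\sum_j\dim\mathcal H^{2j}(IC_w)_\phi\ q^j=P_{B,A}(q).$$

Here is the translation into the notation of [FFKM]. The points $\phi$ above make up the stratum labelled $B$, and $d(B,A)$ is the difference of the dimensions of the two strata. The coefficient of $[\mathcal M(B)]$ in $[\mathcal L(A)]$ is therefore $\sum_j\dim\mathcal H^j(IC_w)_\phi\,(-v)^{j-d(B,A)}$. So the Theorem says that
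$$[\mathcal L(A)]=\sum_{B\le A}(-1)^{d(A,B)}\bar q_{B,A}[\mathcal M(B)].$$
For $\mathcal Z$ this is part a) of their Theorem 6.9, and for $\mathsf Q$ it is part b). The proof ends in 5.5.

## 3. Periodic $\mathcal R$-polynomials and numbers of maps

**3.1.** Let $k=\mathbb F_q$. For $B=(y,\beta)$ and $C=(u,\eta)$ put
$$r_{B,C}=\#\{f:\mathbb P^1_k\to\mathbf X\ \mid\ \deg f=\eta-\beta,\ f(\infty)\in\mathbf X^y,\ f(0)\in\mathbf X_u\}.$$

We use formal series in symbols $e^\gamma$, $\gamma\in\mathbb N[I]$, whose coefficients are functions of $q$. With the product taken over the positive coroots, set
$$L_m=\prod_{\check\theta}\bigl(1-q^{|\check\theta|+m}e^{\check\theta}\bigr)^{-1},\qquad \zeta=\sum_\gamma\zeta_\gamma e^\gamma=L_0/L_{-1}.$$
For a series $\Phi$ and a closed point $x\in\mathbb A^1_k$, let $\Phi_x$ be the result of substituting $q^{\deg x}$ for $q$ and $e^{(\deg x)\gamma}$ for $e^\gamma$. The identity $\prod_x(1-t^{\deg x})=1-qt$ gives
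$$\prod_{x\in\mathbb A^1}(L_m)_x=L_{m+1}.\tag{4}$$

**Theorem.** $\ \mathcal R_{B,C}(q)=\sum_\gamma\zeta_\gamma\,r_{B+\gamma,C}$.

We verify (2) and (3) for the right-hand side in 3.2–3.5, and conclude in 3.6.

**3.2. Lemma.** *The numbers $r_{B,C}$ satisfy the relations (2).*

*Proof.* Let $O=k[[z]]$ and $K=k((z))$, and let $\mathbf I_+\subset\mathbf G(O)$ be the preimage of $\mathbf B(k)$. The $\mathbf I_+$-orbits on $\mathbf G(K)/\mathbf N(K)\mathbf H(O)$ are represented by the points $\dot C=\dot uz^{-\eta}$, where $C=(u,\eta)$. We say that the points of $\mathbf I_+\dot C$ have *type $C$ at $0$*. Types at $\infty$ are defined with the same representatives, the field $k((z^{-1}))$, and the preimage $\mathbf I_-$ of $\mathbf B_-(k)$.

Consider the set of maps $\mathbb A^1-0\to\mathbf G/\mathbf N$ modulo $\mathbf H(k)$. It has exactly $r_{B,C}$ elements of type $C$ at $0$ and type $B$ at $\infty$. Indeed, right multiplication by $z^\eta$ turns them into the Plücker coordinates of the maps counted in 3.1.

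Suppose $sB>B$ and $sC>C$. Let $\Gamma\cong SL_2(k)$ be the subgroup of $\mathbf G(k[z^{\pm1}])$ attached to the affine simple reflection $s$. Its subgroups $\Gamma_\pm=\Gamma\cap\mathbf I_\pm$ are the stabilizers of two distinct points $b_\pm\in\mathbb P^1(k)$. Since $u^{-1}a_s>0$, the group $\Gamma_+$ fixes $\dot C$. The point $\dot s\dot C$ represents $sC$.

We have $\mathbf I_+=\mathbf U\,\Gamma_+\mathbf H(k)$, where $\mathbf U$ is the prounipotent radical of the minimal parahoric and is normalized by $\Gamma$. So a point $x$ of type $C$ or $sC$ at $0$ lies in $\mathbf Ug_0\dot C$ for some $g_0\in\Gamma$. By the Bruhat decomposition of $\Gamma$, the point $g^{-1}x$ has type $C$ for $g\in g_0\Gamma_+$, and type $sC$ for all other $g\in\Gamma$.

Thus $p_+(x)=g_0b_+$ is well defined and $\Gamma$-equivariant, and $x$ has type $C$ exactly when $p_+(x)=b_+$. Likewise $\Gamma_-$ fixes the representative of $sB$. This gives an equivariant map $p_-$ on points of type $B$ or $sB$ at $\infty$, with $p_-(x)=b_-$ exactly for type $sB$.

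Now consider $(p_+,p_-)$ on the finite set where both maps are defined. As $\Gamma$ is doubly transitive on $\mathbb P^1(k)$, the fibers have a constant size $a$ over the diagonal and a constant size $b$ off it. Hence
$$r_{sB,C}=b,\qquad r_{B,C}=r_{sB,sC}=a+(q-1)b,\qquad r_{B,sC}=(q-1)a+(q^2-q+1)b.$$
These numbers satisfy (2). $\square$

**3.3.** Let $R$ be a ring and $m\in R[z]$ a monic polynomial. Let $\mathbf N_m$ be the group of maps $\mathbb P^1_R-\{m=0\}\to\mathbf N$ equal to $1$ at $\infty$.

**Lemma.** *a) Let $m=\prod_jm^{(j)}$, with monic factors any two of which generate the unit ideal. Every $n\in\mathbf N_m$ has unique polar parts $n^{(j)}\in\mathbf N_{m^{(j)}}$ such that $n\in\mathbf N_{m/m^{(j)}}\,n^{(j)}$. The map $n\mapsto(n^{(j)})_j$ is a bijection onto $\prod_j\mathbf N_{m^{(j)}}$.*

*b) Let $R=k$, and let $m$ be irreducible with zero $x$. Then $\mathbf N_m$ maps bijectively to $\mathbf N(O_x)\backslash\mathbf N(K_x)$, where $O_x\subset K_x$ are the completions at $x$.*

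*Proof.* In a) it suffices to treat two factors $m',m''$. The multiplication maps
$$\mathbf N_{m''}\times\mathbf N_{m'}\to\mathbf N_{m'm''},\qquad \mathbf N(O_x)\times\mathbf N_m\to\mathbf N(K_x)$$
are bijective. For $\mathbb G_a$ this is the partial fraction expansion, and for $\mathbf N$ it follows by induction along a central series. This proves b) and defines the polar parts.

Given $n',n''$, we must solve $h''n'=h'n''$ with $h'\in\mathbf N_{m'}$ and $h''\in\mathbf N_{m''}$. The equation reads $h'^{-1}h''=n''n'^{-1}$, so it has exactly one solution. $\square$

**3.4.** For $n\in\mathbf N(K)$ let $(u(n),\nu(n))$ be the type of $n\dot w_0$ at $0$. The next statement is the Gindikin–Karpelevich formula together with its classical analogue for the sign character.

**Lemma.**
$$\sum_{n\in\mathbf N(O)\backslash\mathbf N(K)}\epsilon^{\,l(w_0)-l(u(n))}\,e^{\nu(n)}=\begin{cases}L_0/L_{-1},&\epsilon=1,\\ L_0/L_1,&\epsilon=-q.\end{cases}$$

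*Proof.* We use the standard intertwiners
$$I_w\varphi(g)=\int_{(\mathbf N\cap w\mathbf N_-w^{-1})(K)}\varphi(\dot w^{-1}ng)\,dn$$
on completions of $C_c(\mathbf H(O)\mathbf N(K)\backslash\mathbf G(K)/\mathbf I_+)$. Let $\varphi_x$ be the characteristic function of the double coset of $x$, and define $\pi^\mu\varphi_x=q^{-|\mu|}\varphi_{z^\mu x}$. The following facts are in [HKP, §§1.6, 1.11, 1.13].

- The Iwahori–Hecke algebra acts on the right, commuting with $I_w$ and $\pi^\mu$, and $\varphi_u=\varphi_1T_u$ for $u\in\mathcal W_f$.
- We have $I_w\pi^\mu=\pi^{w\mu}I_w$, and $I_{ww'}=I_wI_{w'}$ when the lengths add.
- We have $I_{s_i}\varphi_1=q^{-1}\varphi_1T_{s_i}+(1-q^{-1})\frac{\pi^i}{1-\pi^i}\varphi_1$.

Put $E=\sum_u\epsilon^{-l(u)}T_u$ and $\varphi=\varphi_1E$. Since $T_{s_i}E=(q/\epsilon)E$, the operator $I_{s_i}$ multiplies $\varphi$ by
$$\epsilon^{-1}+(1-q^{-1})\frac{\pi^i}{1-\pi^i}=\epsilon^{-1}\,\frac{1-\epsilon^2q^{-1}\pi^i}{1-\pi^i}.$$
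Therefore
$$I_{w_0}\varphi=\epsilon^{-l(w_0)}\prod_{\check\theta}\frac{1-\epsilon^2q^{-1}\pi^{\check\theta}}{1-\pi^{\check\theta}}\ \varphi .$$

Evaluate both sides at $z^\mu$. The right side gives $q^{-|\mu|}$ times the coefficient of $\pi^\mu$ in the scalar factor. After the substitution $n\mapsto z^\mu n^{-1}z^{-\mu}$, the left side gives $q^{-2|\mu|}\sum\epsilon^{-l(u(n))}$, summed over the cosets with $\nu(n)=-w_0\mu$. The Lemma follows, because $-w_0$ permutes the positive coroots and preserves their heights. $\square$

**3.5. Lemma.**
$$\sum_{u,\eta}\epsilon^{\,l(w_0)-l(u)}\,r_{(w_0,0),(u,\eta)}\,e^\eta=\begin{cases}L_1/L_0,&\epsilon=1,\\ \zeta^{-1},&\epsilon=-q.\end{cases}$$

*Proof.* A map with $f(\infty)=w_0$ has the form $f=nw_0$ for a unique $n\in\mathbf N(k(z))$ with $n(\infty)=1$. By 3.3 it is the same thing as a collection of classes $n_x\in\mathbf N(O_x)\backslash\mathbf N(K_x)$, $x\in\mathbb A^1$, almost all trivial.

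The vectors $n\dot w_0\xi_i$ have no zeros, so counting their poles gives $\deg f=\sum_x(\deg x)\,\nu(n_x)$. The position of $f$ is $u(n_0)$. Hence our series is the series of 3.4 multiplied by
$$\prod_{x\ne0}(L_0/L_{-1})_x=L_1L_{-1}/L_0^2,$$
where we used (4). $\square$

**3.6.** *Proof of Theorem 3.1.* The right-hand side satisfies (2) by 3.2 and translation invariance. It satisfies (3) by the second case of 3.5. Let $\Delta_{B,C}$ be the difference of the two sides. It vanishes for $d(B,C)<-l(w_0)$. If $\Delta\ne0$, choose $\Delta_{B,C}\neq0$ with $d(B,C)$ minimal.

Suppose $sC<C$. If $sB>B$, then (2) and minimality give $\Delta_{B,C}=0$. Hence $sB<B$, and $\Delta_{sB,sC}=\Delta_{B,C}$. So we may move $C$ along any descending gallery, carrying $B$ with it.

A minimal gallery from $C$ to $(w_0,\eta)$ is descending when $\eta$ is sufficiently antidominant. We may thus assume $C=(w_0,\eta)$. Then $s_iC<C$, and hence $s_iB<B$, for all $i\in I$. This means that $B=(w_0,\beta)$. Now (3) and minimality give $\Delta_{B,C}=0$, a contradiction. $\square$

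## 4. Locality of IC stalks

**4.1.** In this subsection the ground field $k$ is finite or algebraically closed. Sheaves are $\ell$-adic.

**Lemma.** *Let $\phi$ be a $k$-point of $\bigsqcup_\alpha\mathfrak D^\alpha$ with no defect at $\infty$. The stalk of $IC_w$ at $\phi$, with its Galois action, depends only on the defect and the position of $\phi$.*

*Proof.* Let $\mathfrak U$ be the open substack with no defect at $\infty$, and let $t=z^{-1}$. Near $\infty$ a point of $\mathfrak U$ is just a $\mathbf B$-torsor. Its formal trivializations form a $\mathbf B[[t]]$-torsor $\widetilde{\mathfrak U}\to\mathfrak U$. The group $\mathbf B(k((t)))$ acts on $\widetilde{\mathfrak U}$ by regluing at $\infty$, which changes nothing over $\mathbb A^1$.

Two points $\phi,\phi'$ with the same defect and position are isomorphic over $\mathbb A^1$. Indeed, $\mathbf B$-torsors on $\mathbb A^1$ are trivial, and $\mathbf B(k)$ is transitive on the flags in a given relative position. So some $b\in\mathbf B(k((t)))$ carries a lift of $\phi$ to a lift of $\phi'$.

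Choose a congruence subgroup $J\subset\mathbf B[[t]]$ with $bJb^{-1}\subset\mathbf B[[t]]$. In the diagram
$$\mathfrak U\longleftarrow J\backslash\widetilde{\mathfrak U}\ \overset{b}{\cong}\ bJb^{-1}\backslash\widetilde{\mathfrak U}\longrightarrow\mathfrak U$$
both projections are smooth and give the same defect and position. The two pullbacks of $IC_w$ therefore agree. Some $k$-point in the middle maps to $\phi$ on the left and to $\phi'$ on the right. $\square$

**4.2.** Let $A=(w,\alpha)$ and $B=(y,\beta)$. If $\beta\le\alpha$, let $o\in\mathcal Q^{\alpha-\beta}$ be the constant map $y$ with defect $(\alpha-\beta)\cdot0$, and let $S_{B,A}$ be the graded stalk of $IC_w$ at $o$. Otherwise put $S_{B,A}=0$. By 4.1, over $\mathbb C$ this is the stalk in Theorem 2.5, for all three kinds of spaces.

Put $F_\gamma=S_{(w_0,0),(w_0,\gamma)}$. On $\mathcal Q^\alpha$ the sheaf $IC_{w_0}$ is the intermediate extension from the whole locus without defect. It is therefore invariant under $\mathbf G$ and under translations of $\mathbb A^1$. By 4.1, its stalk at any $k$-point with defect $\gamma\cdot x$, $x\in\mathbb A^1(k)$, is $F_\gamma$.

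From now on we work over $\mathbb F_p$, and $q=p^n$. For a graded space $S$ with an action of the geometric Frobenius, put
$$S(q^{\pm1})=\sum_j(-1)^j\operatorname{tr}(\mathrm{Fr}^{\pm n},S^j).$$

**4.3. Proposition.** *Let $C=(u,\eta)$ and $A=(w,\alpha)$. Let $\phi$ be a quasimap over $k=\mathbb F_q$ with position $u$ and defect $(\alpha-\eta)\cdot0+\sum_x\gamma_x\cdot x$, where $x$ runs over the closed points of $\mathbb A^1-0$. Then the trace of Frobenius on $(IC_w)_\phi$ is*
$$S_{C,A}(q)\prod_xF_{\gamma_x}(q^{\deg x}).$$

*Proof.* There is a map $f$ over $k$ with $f(\infty)=w_0$ and $f(0)=u$. To get one, write $\dot u\dot w_0^{-1}$ as a product of root elements, divide each parameter by $1-z$, and apply the result to $w_0$. By 4.1 we may therefore assume that $\phi$ lies in some $\mathcal Z^\delta$.

For a point of $\mathcal Z^\delta$ over any ring, normalize $\phi_i$ to have leading coefficient $\dot w_0\xi_i$. Its coordinate along $\dot w_0\xi_i$ is a monic polynomial $m_i$. Put $m=\prod_im_i$. Outside $\{m=0\}$ the quasimap lands in the open cell $\mathbf Nw_0$, so
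$$\phi_i=m_i\,n\dot w_0\xi_i,\qquad n\in\mathbf N_m .$$
Thus $\mathcal Z^\delta$ classifies the data $((m_i),n)$ for which these vectors are polynomial.

Suppose given monic factorizations $m_i=\prod_jm_i^{(j)}$ with the $m^{(j)}=\prod_im_i^{(j)}$ pairwise coprime. Using 3.3, put $\phi_i^{(j)}=m_i^{(j)}n^{(j)}\dot w_0\xi_i$. Away from the zeros of $m/m^{(j)}$, the collections $\phi$ and $\phi^{(j)}$ differ by invertible scalars and a regular $\mathbf N$-valued function. Hence $\phi$ is polynomial if and only if all the $\phi^{(j)}$ are. In that case their defects add up to the defect of $\phi$. Moreover, $\phi$ has the position of $\phi^{(j)}$ whenever $m/m^{(j)}$ does not vanish at $0$.

By 3.3 we obtain a map to $\mathcal Z^\delta$ from the coprime locus in $\prod_j\mathcal Z^{\delta_j}$. It is étale, being a base change of the multiplication of coprime monic polynomials. It is also symmetric in the factors.

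Factor the polynomials of our point according to their geometric roots, always keeping a factor for $0$. By Galois descent we get an étale neighbourhood of $\phi$, with a $k$-point above $\phi$, which is open in
$$\mathcal Z^{\delta_0}\times\prod_{x\ne0}\operatorname{Res}_{k(x)/k}\mathcal Z^{\delta_x}.$$
Shrink it so that the polynomials of the factors with $x\neq0$ do not vanish at $0$. Then $IC_w$ pulls back to the exterior product of $IC_w$ on the first factor with the sheaves $IC_{w_0}$ on the other geometric factors.

The first factor contributes $S_{C,A}(q)$. Frobenius permutes the $\deg x$ factors belonging to $x$ cyclically. The alternating trace of such an operator equals that of its $(\deg x)$-th power on one factor, and this is $F_{\gamma_x}(q^{\deg x})$ by 4.2. $\square$

## 5. Poincaré duality

**5.1.** Call $S$ *pure* if the eigenvalues of $\mathrm{Fr}$ on $S^j$ have absolute value $p^{j/2}$. This Lemma and the next one are the argument of [KL2, §4].

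**Lemma.** *Let $U$ be a closed subvariety of pure dimension $N$ in an affine space over $\mathbb F_p$, stable under a linear $\mathbb G_m$-action with positive weights. The stalk $S$ of $IC(U)$ at the origin is pure, and the traces of Frobenius on $IC(U)$ at the points of $U(\mathbb F_q)$ add up to $q^NS(q^{-1})$.*

*Proof.* The contraction gives $H^\bullet(U,IC)=S$ [KL2, 4.5]. The complex $IC$ is pure of weight $0$. So its stalks have weights $\le0$ and its cohomology has weights $\ge0$ [BBD, 5.1.14, 5.3.2]. Hence $S$ is pure. By duality, $H_c^{2N-j}(U,IC)=(S^j)^*(-N)$. Now apply the trace formula. $\square$

**5.2. Lemma.** *Let $S$ be pure and concentrated in degrees $<d$, and let $P\in\mathbb Z[q]$ have degree $<d/2$. Suppose that*
$$q^dS(q^{-1})-S(q)=q^dP(q^{-1})-P(q)$$
*for all powers $q$ of $p$. Then $S$ vanishes in odd degrees, and $S(q)=P(q)=\sum_j\dim S^{2j}\,q^j$.*

*Proof.* Both sides are linear combinations of the independent functions $n\mapsto\lambda^n$. The terms with $|\lambda|<p^{d/2}$ give $S(q)=P(q)$. By purity, eigenvalues from different degrees cannot cancel. $\square$

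**5.3.** Put $\Phi=\sum_\gamma F_\gamma(q)e^\gamma$ and $\sum_\gamma\tau_\gamma e^\gamma=\prod_{x\in\mathbb A^1-0}\Phi_x$.

**Proposition.** *a) The stalk $S_{B,A}$ is pure, and*
$$q^{d(B,A)}S_{B,A}(q^{-1})=\sum_{\gamma,C}\tau_\gamma\,r_{B+\gamma,C}\,S_{C,A}(q).\tag{5}$$

*b) For $B\ne A$, the stalk $S_{B,A}$ lives in degrees $0\le j<d(B,A)$. For $\gamma\ne0$, the stalk $F_\gamma$ lives in degrees $<2|\gamma|-1$.*

*Proof.* a) If $\beta\not\le\alpha$, all terms vanish. Otherwise let $\alpha-\beta=\sum d_ii$. The point $o$ has Plücker coordinates $z^{d_i}\dot y\xi_i$. Let $\Omega\subset\mathcal Q^{\alpha-\beta}$ be the affine chart where each $\phi_i$ has a nonzero coordinate along this vector. It consists of the quasimaps with no defect at $\infty$ and with $f(\infty)\in y\mathbf N_-\mathbf B/\mathbf B$.

Let $2\check\rho$ be the sum of the positive coroots. The action $\phi(z)\mapsto t^{-2y\check\rho}\phi(z/t)$ has positive weights on the affine coordinates of $\Omega$, and $o$ is the origin. The action preserves the support of $IC_w$. So 5.1 applies to the intersection of this support with $\Omega$, with $N=2|\alpha-\beta|+l(w)$. (Its conclusion holds trivially if the intersection is empty.)

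The action map $(\mathbf N\cap y\mathbf N_-y^{-1})\times\mathbf X^y\to y\mathbf N_-\mathbf B/\mathbf B$ is an isomorphism, and $\mathbf N$ preserves $IC_w$. Restricting the sum in 5.1 to the points with $f(\infty)\in\mathbf X^y$ thus divides it by $q^{l(y)}$. This gives the left side of (5).

Now fix the position $u$, the defect $\alpha-\eta$ at $0$, and a defect of total degree $\gamma$ on $\mathbb A^1-0$. Then $f$ has degree $\eta-\beta-\gamma$, so there are $r_{B+\gamma,C}$ choices for it, where $C=(u,\eta)$. Summing the traces given by 4.3 yields the right side of (5).

b) By 4.1, the stalk $S_{B,A}$ occurs at all constant maps to $\mathbf X_y$ with defect $(\alpha-\beta)\cdot0$. These form a subvariety of dimension $l(y)=N-d(B,A)$, disjoint from the locus from which $IC_w$ is extended. The first bound is therefore the support condition for an intermediate extension.

Likewise, $F_\gamma$ occurs at all constant maps with defect $\gamma\cdot x$, $x\in\mathbb A^1$. This family has dimension $\dim\mathbf X+1$, while the support of $IC_{w_0}$ has dimension $\dim\mathbf X+2|\gamma|$. $\square$

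**5.4. Proposition.** *We have $\Phi=L_{-1}$. Consequently $\tau_\gamma=\zeta_\gamma$ for all $\gamma$.*

*Proof.* Take $B=(w_0,0)$ and $A=(w_0,\gamma)$ in (5). By 4.2, $S_{(u,\eta),A}=F_{\gamma-\eta}$ for every $u$. Summing over $\gamma$ and using the first case of 3.5, we get
$$\sum_\gamma q^{2|\gamma|}F_\gamma(q^{-1})\,e^\gamma=\frac{L_1}{L_0}\prod_{x\in\mathbb A^1}\Phi_x.\tag{6}$$

Write $L_{-1}=\sum_\gamma K_\gamma(q)e^\gamma$. The polynomials $K_\gamma$ also satisfy (6): the left side becomes $L_1$ by inspection, and the right side becomes $L_1$ by (4). We have $K_0=F_0(q)=1$, and $\deg K_\gamma\le|\gamma|-1$ for $\gamma\ne0$.

The line $\mathbb A^1$ has $q$ rational points. So for $\gamma\ne0$ the coefficient of $e^\gamma$ in (6) expresses
$$q^{2|\gamma|}F_\gamma(q^{-1})-qF_\gamma(q)$$
through the values of the $F_{\gamma'}$, $\gamma'<\gamma$, at powers of $q$. By induction it equals $q^{2|\gamma|}K_\gamma(q^{-1})-qK_\gamma(q)$. Divide by $q$ and apply 5.2 with $d=2|\gamma|-1$, as 5.3 permits. We obtain $F_\gamma(q)=K_\gamma(q)$.

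Finally, (4) gives $\prod_{x\ne0}\Phi_x=L_0/L_{-1}=\zeta$. $\square$

**5.5.** *Proof of Theorem 2.5.* By 5.4 and Theorem 3.1, equation (5) becomes
$$q^{d(B,A)}S_{B,A}(q^{-1})-S_{B,A}(q)=\sum_{C>B}\mathcal R_{B,C}(q)\,S_{C,A}(q).$$
By (1), the polynomials $P_{B,A}$ satisfy the same equation.

We show by induction on $d=d(B,A)$ that $S_{B,A}$ and $P_{B,A}$ satisfy the conclusion of 5.2. This is clear for $B=A$. If $B\ne A$ and $d\le0$, both vanish, the stalk by 5.3 b). In all other cases the right sides of the two equations agree by induction, since $C>B$ implies $d(C,A)<d$. So 5.2 applies.

Thus, in characteristic $p$, the stalk $S_{B,A}$ vanishes in odd degrees and has Poincaré polynomial $P_{B,A}$.

The variety $\mathcal Q^{\alpha-\beta}$, the locus defining $IC_w$, and the point $o$ are all defined over $\mathbb Z$. By [BBD, §6.1], the stalk over $\mathbb C$ has the same Betti numbers as the stalk over $\overline{\mathbb F}_p$ for almost all $p$. By 4.1, the stalk over $\mathbb C$ is the stalk at every point $\phi$ in the Theorem. $\square$

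**5.6. Remark.** Proposition 5.4 recovers the description of the simple stalks by the $q$-analogue of Kostant's partition function [FFKM, Theorem 3.1]. Together with Theorem 2.5 it also gives Kato's formula $P_{(y,0),(w_0,\gamma)}=K_\gamma$ [S, 6.3]. Both were inputs to the original proof.
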